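\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\DMAT}{\operatorname{DMAT}}
\newcommand{\MAT}{\operatorname{MAT}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fil}{\operatorname{Fil}}
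\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Algebraic K-theory and motives of fields:\\ filtered Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of recovering the algebraic K-theory of a field, and the motives that govern it, from representations of the absolute Galois group. Positselski conjectured that the triangulated category of Artin--Tate motives with finite coefficients is the derived category of an explicit exact category of filtered Galois representations. This was known, with some exceptions, for finite, local and global fields. We prove it for every field of virtual cohomological dimension at most three, and for every henselian valued field with such a residue field. All coefficients prime to the residue characteristic are allowed, and there is no hypothesis on roots of unity.

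Over number fields we also prove the corresponding $K(\pi,1)$-statement with integral coefficients. The main tool is a rigidity theorem for motivic cohomology viewed as a complex of Mackey functors, which holds in every finite virtual cohomological dimension.
\end{abstract}

\section{Introduction}
Our aim is to describe the motivic cohomology of a field $F$, and through it the algebraic K-theory of $F$, by means of representations of the absolute Galois group $G_F$. For fields containing an algebraically closed subfield, Carlsson \cite{C11} conjectured such a description in terms of a derived completion, and Carlsson and Joshua \cite{CJ} approach it through a rigidity statement for Borel-style equivariant theories. The individual motivic cohomology groups with finite coefficients are given by the norm residue theorem. What one wants beyond this is a \emph{model}: a category of Galois representations whose own homological algebra produces these groups, with their products, transfers and higher operations, for all finite extensions of $F$ at once.

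Positselski \cite{P11} found a candidate. It is the exact category $\cF(G_F,m)$ of filtered $\Z/m$-representations whose $j$-th graded piece is a permutation representation twisted by $\mu_m^{\otimes j}$. He conjectured an equivalence
\begin{equation}\label{conj}
D^b\big(\cF(G_F,m)\big)\simeq \DMAT(F,\Z/m)
\end{equation}
with the triangulated category of Artin--Tate motives. This is a form of the $K(\pi,1)$-conjecture familiar from the theory of mixed Tate motives \cite{BK}. Positselski showed it to be equivalent to a Koszulity hypothesis, and proved it, with a few exceptions, for finite, local and global fields; see \cite{P11}, \cite{P14} and the account in \cite[Section 1]{BHS}. The case of $\mathbb R$ is the starting point of \cite{BG}. To our knowledge \eqref{conj} has remained open even for $\C(x,y)$ and $\Q(t)$. Galois-theoretic models of a different kind, for categories of motivic spectra, are constructed in \cite{BHS} over $\mathbb R$ and in \cite{BBX} in cohomological dimension at most two.

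Our proof has two parts. Let $C_q$ denote motivic cohomology of weight $q$, regarded as a complex of Mackey functors on the finite extensions of $F$, and consider the multiplication
\begin{equation}\label{mult}
C_1\otimes C_{q-1}\longrightarrow C_q ,
\end{equation}
where $\otimes$ is the derived tensor product of Mackey functors. The first part shows that \eqref{conj} holds as soon as the cones of the maps \eqref{mult} have no cohomology above degree $1$. The second part shows that, with finite coefficients, the cone has no cohomology above degree $q-2$, and that it \emph{vanishes} once $q$ exceeds the virtual cohomological dimension. This vanishing removes all but finitely many weights from the problem, and no knowledge of the multiplication table of Galois cohomology is needed.

The argument stops at dimension three. We do not prove \eqref{conj} for all fields, and our model concerns motives and not the K-theory spectrum. Some restriction such as the one to Artin--Tate objects is unavoidable: see Example \ref{example}, which also bears on the generality of the rigidity theorem stated in \cite{CJ}. No result of \cite{CJ} is used here.

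The results are stated in the remainder of this section. Section 2 sets up the Mackey functors and proves the criterion. Section 3 contains the rigidity theorem and the passage to Laurent series. In Section 4 we compare motives with filtered representations and deduce the main theorems.

\subsection{Statement of results}
Let $F$ be a field of exponential characteristic $p$. The coefficient ring $\Lambda$ will be $\Z[1/p]$, $\Q$, or $\Z/m$ with $m$ prime to $p$. Complexes are graded cohomologically. We write $\DM(F,\Lambda)$ for Voevodsky's category of motives, viewed as a stable $\infty$-category; see \cite{MVW}, and \cite{CD} for imperfect fields. Let $\DMAT(F,\Lambda)$ be the triangulated subcategory generated by the motives $M(E)(j)$, with $E/F$ finite separable and $j\in\Z$. Let $\MAT(F,\Lambda)$ be the full subcategory of finite iterated extensions of these generators. We use the following standard facts.

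\begin{enumerate}[\rm(M1)]
\item The group $H^n(E,\Lambda(q))=\Hom(M(E),\Lambda(q)[n])$ vanishes if $q<0$, if $n>q$, or if $q=0$ and $n\neq0$. For $n=q$ it is $K^M_q(E)\otimes\Lambda$. These groups commute with filtered colimits of fields and are unchanged by purely inseparable extensions \cite{MVW}, \cite{CD}.
\item Let $\Lambda=\Z/m$. \'Etale realization is a colimit-preserving tensor functor $r$ to the derived category of discrete $\Lambda[G_F]$-modules. The map $H^n(E,\Lambda(q))\to H^n(G_E,\mu_m^{\otimes q})$ is bijective for $n\le q$. This is the Rost--Voevodsky theorem \cite{V}.
\end{enumerate}

\begin{definition}[Positselski]
An object of $\cF(G_F,m)$ is a discrete $\Z/m[G_F]$-module $V$ with a finite decreasing filtration such that
\[\gr^jV\cong \Z/m[S_j]\otimes\mu_m^{\otimes j}\]
for finite $G_F$-sets $S_j$. Morphisms are the equivariant filtered maps. A short sequence with zero composite is exact if it is split exact, as a sequence of $G_F$-modules, on each graded piece. We place $\mu_m^{\otimes j}$ in filtration degree $j$.
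\end{definition}

Put $\vcd_\ell F=\cd_\ell F(\sqrt{-1})$. For odd $\ell$ this equals $\cd_\ell F$.

\begin{theorem}\label{main1}
Suppose that $F$ has a henselian valuation, possibly trivial, whose residue field $F_0$ has characteristic prime to $m$ and satisfies $\vcd_\ell F_0\le3$ for all primes $\ell$ dividing $m$. Then there is an equivalence of tensor triangulated categories
\[D^b\big(\cF(G_F,m)\big)\xrightarrow{\ \simeq\ }\DMAT(F,\Z/m)\]
sending $\Z/m[G_F/G_E]\otimes\mu_m^{\otimes j}$ to $M(E)(j)$.
\end{theorem}

The theorem covers all local and global fields and the function fields of curves over them. It covers function fields of surfaces over finite fields, and of varieties of dimension at most three over algebraically closed or real closed fields. It also covers iterated Laurent series fields over any of these.

Inserting the theorem into the motivic spectral sequence, and using the known degeneration of the latter \cite[VI.4]{W}, gives the following.

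\begin{corollary}
For $F$ and $m$ as in Theorem \ref{main1} there is a spectral sequence
\[\Ext^n_{\cF(G_F,m)}(\Z/m,\mu_m^{\otimes q})\Longrightarrow K_{2q-n}(F;\Z/m).\]
If $m$ is odd and $\mu_m\subset F$, then $K_i(F;\Z/m)$ is the direct sum of the terms with $2q-n=i$.
\end{corollary}

With rational coefficients, the next statement is a classical consequence of Borel's computations; see \cite[Section 1]{DG}.

\begin{theorem}\label{main2}
For every number field $F$, the category $\MAT(F,\Z)$ is an exact category, and its inclusion extends to an equivalence
\[D^b\big(\MAT(F,\Z)\big)\xrightarrow{\ \simeq\ }\DMAT(F,\Z).\]
\end{theorem}

\begin{remarks}
(i) Positselski also formulates his conjecture for the motives split by a given Galois extension of $F$. We treat the separable closure, that is, the whole Artin--Tate category. The opposite extreme concerns Tate motives and the Koszulity of the ring $K^M_*(F)/\ell$. It does not follow from our results.

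(ii) In virtual cohomological dimension $d>3$, our proof yields \eqref{conj} provided the cones of \eqref{mult} lie in degrees $\le1$ for $4\le q\le d$. We do not know whether this always holds.
\end{remarks}

\section{Artin--Tate motives and Mackey functors for profinite groups}
In this section $F$ and $\Lambda$ are arbitrary, and we omit them from the notation.

\subsection{Mackey functors}
Let $\Perm$ be the category of permutation modules $\Lambda[S]$ on finite $G_F$-sets. Equivalently, it is the category of finite correspondences between finite \'etale $F$-schemes. Its objects are self-dual. By a \emph{Mackey functor} we mean a $\Lambda$-linear presheaf on $\Perm$, that is, a cohomological Mackey functor. Its value on $\Lambda[G_F/G_E]$ is written $A(E)$.

Let $\cM$ be the derived category of Mackey functors. The objects of $\Perm$ are compact projective generators, and their tensor product extends to $\cM$. We have $\cM^{\le i}\otimes\cM^{\le j}\subset\cM^{\le i+j}$, and the cohomology of such a product in degree $i+j$ is the underived product $H^i\boxtimes H^j$.

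Taking motives defines a colimit-preserving tensor functor $\cM\to\DM$, which we suppress from the notation. Let $\cD\subset\DM$ be the localizing subcategory generated by the compact objects $P(j)$, for $P\in\Perm$ and $j\in\Z$. Let $\Gamma:\cD\to\cM$ be the right adjoint, and put
\[\Gamma_jX=\Gamma(X(j)),\qquad C_q=\Gamma_q\Lambda .\]
By (M1), $C_q=0$ for $q<0$, $C_0=\Lambda$, and $C_q\in\cM^{\le q}$. The functors $\Gamma_j$ preserve colimits and are jointly conservative. They satisfy the projection formula
\[\Gamma_j(A\otimes X)\simeq A\otimes\Gamma_jX\qquad(A\in\cM),\]
which holds by duality for $A\in\Perm$ and follows in general by taking colimits.

For a field extension $f:F\to F'$ and a finite separable extension $E'/F'$, we have
\begin{equation}\label{pullback}
(f^*A)(E')=\colim_{E\subset E'}A(E),
\end{equation}
where $E$ runs over the finite separable extensions of $F$ inside $E'$. Indeed, this holds on $\Perm$ and both sides preserve colimits. In particular $f^*$ is t-exact. If $F'/F$ is algebraic, then $f^*$ commutes with $\Gamma$ by (M1). Extension of coefficients also commutes with $\Gamma$.

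By (M1), $\Hom(P(i),P'(j)[n])=0$ if $i>j$, or if $i=j$ and $n\ne0$. Hence each $N\in\DMAT$ has a finite decreasing filtration $\Fil^jN$, exact in $N$, whose graded piece $\gr^jN$ lies in the triangulated category generated by the $P(j)$. The object $N$ belongs to $\MAT$ if and only if each $\gr^jN$ has the form $P(j)$. The \emph{twists} of $N$ are the integers $j$ with $\gr^jN\neq0$. The category $\MAT$ is closed under tensor products and duals.

\begin{definition}
A morphism of $\MAT$ is an \emph{inflation} if its cone lies in $\MAT$. We call $F$ \emph{aspherical over $\Lambda$} if, for all $M,N\in\MAT$ and $n\ge1$, every morphism $M\to N[n]$ is killed by some inflation $N\to N'$.
\end{definition}

\subsection{The bar construction}
Let $\cD_n$ consist of those $X\in\cD$ with $\Gamma_jX=0$ for $j<n$. It contains the compact objects $P(-i)$ for $i\ge n$, and an object of $\cD_n$ that is right orthogonal to all their shifts is zero. So they generate $\cD_n$ as a localizing subcategory. In particular $\cD_0\otimes\cD_n\subset\cD_n$.

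Using the counit of the adjunction, define
\[Z_0=\Lambda,\qquad Z_k=\cone\big((\Gamma_kZ_{k-1})(-k)\to Z_{k-1}\big),\qquad Z=\colim_kZ_k .\]
The $k$-th step kills $\Gamma_k$ and leaves $\Gamma_j$ unchanged for $j<k$. Therefore $\Gamma_0Z=\Lambda$ and $\Gamma_jZ=0$ for $j\ne0$. It follows that for $A\in\cM$,
\begin{equation}\label{cells}
\Gamma_k\big(Z\otimes A(-j)\big)=\begin{cases}A&\text{if }j=k,\\0&\text{otherwise.}\end{cases}
\end{equation}
We set
\[B_k=\Gamma_k(Z\otimes Z).\]
This is the weight $k$ part of the bar construction on the graded algebra $C_*$, although we shall not need that description. By \eqref{cells}, $B_0=\Lambda$, $B_1=C_1[1]$, and the cone of $Z_{k-1}\to Z_k$ is $B_k(-k)$. The formation of $Z$ and $B_k$ commutes with algebraic extension of $F$ and with extension of coefficients.

\begin{lemma}\label{filtration}
Let $X\in\cD_0$. Then $\Gamma_k(Z\otimes X)$ has a finite filtration with graded pieces
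\[\Gamma_jX\otimes B_{k-j},\qquad 0\le j\le k .\]
The piece with $j=0$ is the top quotient, and the piece with $j=k$ is the bottom subobject.
\end{lemma}

\begin{proof}
We construct a sequence $\cdots\to X_1\to X_0=X$ with $X_j\in\cD_j$ and $\Gamma_iX_j\simeq\Gamma_iX$ for $i\geq j$. Given $X_j$, put $A=\Gamma_jX$. The counit $A(-j)\to X_j$ is an equivalence on $\Gamma_j$, so its cone lies in $\cD_{j+1}$. By \eqref{cells}, the object $Z\otimes A(-j)$ is right orthogonal to $\cD_{j+1}$. Hence $A(-j)\to Z\otimes A(-j)$ extends to a map
\[X_j\to Z\otimes A(-j),\]
which is an equivalence on $\Gamma_j$. Let $X_{j+1}$ be its fiber.

Now apply $\Gamma_k(Z\otimes-)$. This functor kills $X_{k+1}$ and sends $Z\otimes A(-j)$ to $A\otimes B_{k-j}$.
\end{proof}

\subsection{A criterion for asphericity}
\begin{lemma}\label{approx}
Consider the objects $Y\in\cD$ such that every map from a compact object to $Y$ factors through an object of $\MAT$. They form a class closed under direct sums, sequential colimits and extensions.
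\end{lemma}

\begin{proof}
Only extensions need an argument. Let $Y'\to Y\to Y''$ be a triangle with $Y'$ and $Y''$ in the class, and let $T\to Y$ be a map with $T$ compact. The composite $T\to Y''$ factors through some $N''\in\MAT$. After pulling back we may assume $Y''=N''$.

The fiber $T'$ of $T\to N''$ is compact, and $Y$ is the homotopy pushout of $Y'\leftarrow T'\to T$. Factor $T'\to Y'$ through some $N'\in\MAT$. The homotopy pushout of $N'\leftarrow T'\to T$ is an extension of $N''$ by $N'$, and $T\to Y$ factors through it.
\end{proof}

The equivalence of (a) and (b) below is a version of the criteria of \cite{BK} and \cite{P11}. Condition (c) is the one we shall verify.

\begin{proposition}\label{criterion}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $F$ is aspherical over $\Lambda$.
\item $B_k\in\cM^{\le0}$ for all $k$.
\item There is an $X\in\cD_0$ with $\Gamma_0X\simeq\Lambda$ such that $\Gamma_jX\in\cM^{\le1}$ and $\Gamma_j(Z\otimes X)\in\cM^{\le0}$ for all $j$.
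\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: (c) implies (b).} Lemma \ref{filtration} gives a triangle
\[T\to\Gamma_k(Z\otimes X)\to B_k ,\]
where $T$ is an iterated extension of the objects $\Gamma_jX\otimes B_{k-j}$ with $1\le j\le k$. By induction on $k$ we have $T\in\cM^{\le1}$. Hence $B_k\in\cM^{\le0}$.

\emph{Step 2: an auxiliary object.} Put $Y_0=P_0=\Lambda$. Given $Y_{k-1}$, choose a direct sum $P_k$ of objects of $\Perm$ and a map $P_k[-1]\to\Gamma_kY_{k-1}$ that is surjective on $H^1$. Define
\[Y_k=\cone\big(P_k(-k)[-1]\to Y_{k-1}\big),\qquad Y=\colim_kY_k .\]
The objects $Y_k$ and $Y/\Lambda=\cone(\Lambda\to Y)$ lie in the class of Lemma \ref{approx}. We claim that each of (a) and (b) implies
\begin{equation}\label{acyclic}
\Gamma_jY\in\cM^{\le0}\quad\text{for all }j .
\end{equation}
This is clear for $j\le 0$. Let $k\geq1$ and assume it for $j<k$. For such $j$ we have $\Gamma_jY=\Gamma_jY_{k-1}$, while
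\[\Gamma_kY=\cone(P_k[-1]\to\Gamma_kY_{k-1}).\]
So it suffices to prove that $\Gamma_kY_{k-1}\in\cM^{\le1}$.

Assume (b). By \eqref{cells}, $\Gamma_k(Z\otimes Y_{k-1})=0$. Lemma \ref{filtration} then exhibits $(\Gamma_kY_{k-1})[1]$ as an iterated extension of the objects $\Gamma_jY\otimes B_{k-j}$ with $j<k$. These lie in $\cM^{\le0}$, as required.

Assume (a), and let $y:P(-k)\to Y_{k-1}[n]$ with $P\in\Perm$ and $n\ge2$. By Lemma \ref{approx}, $y$ factors through $N[n]$ for some $N\in\MAT$. A map to $N[n]$ that is killed by an inflation with cone $N''$ factors through $N''[n-1]$. Repeating this, we factor $y$ as
\[P(-k)\to N_1[1]\to Y_{k-1}[n],\qquad N_1\in\MAT .\]
Since $\Hom(P(-k),P'(i)[1])=0$ for $i\le-k$, we may replace $N_1$ by $\Fil^{1-k}N_1$. Then $N_1$ is an iterated extension of objects $P'(-j)$ with $j<k$. The inductive hypothesis gives $\Hom(N_1,Y_{k-1}[n-1])=0$, so $y=0$. This proves \eqref{acyclic}.

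\emph{Step 3: (a) implies (c).} Take $X=Y$. The conditions hold by \eqref{acyclic} and because $\Gamma_j(Z\otimes Y)=P_j$.

\emph{Step 4: (b) implies (a).} Let $y:M\to N[n]$ with $M,N\in\MAT$ and $n\ge1$. View $y$ as a map $T[-n]\to\Lambda$, where $T=M\otimes N^\vee\in\MAT$. By \eqref{acyclic} and d\'evissage, $\Hom(T,Y[n])=0$. Thus $y$ factors through $(Y/\Lambda)[-1]$. By Lemma \ref{approx} it factors through a map $N'[-1]\to\Lambda$ with $N'\in\MAT$. Let $N''$ be the cone of this last map. Then $N\to N\otimes N''$ is an inflation that kills $y$.
\end{proof}

For a prime $\ell\ne p$, let $F^{(\ell)}$ be the perfect closure of the fixed field of a Sylow pro-$\ell$ subgroup of $G_F$. It contains $\mu_\ell$, and each of its finite extensions is a tower of extensions of degree $\ell$.

By \eqref{pullback} and the usual transfer argument, a nonzero Mackey functor over $\Z/\ell$ remains nonzero over $F^{(\ell)}$. Moreover, $B_k$ with coefficients $\Z/m$ is an iterated extension of the corresponding objects with coefficients $\Z/\ell$, for $\ell\mid m$. Criterion (b) therefore gives the following.

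\begin{corollary}\label{sylow}
\begin{enumerate}[\rm(i)]
\item $F$ is aspherical over $\Z/\ell$ if and only if $F^{(\ell)}$ is.
\item If $F$ is aspherical over $\Z/\ell$ for all primes $\ell\mid m$, then it is aspherical over $\Z/m$.
\end{enumerate}
\end{corollary}

\section{Rigidity for mod-$\ell$ motivic cohomology as a Mackey functor}
Throughout this section $\Lambda=\Z/\ell$. We write $k_q=H^q(C_q)$, so that $k_q(E)=K^M_q(E)/\ell$. For $q\geq1$ put
\[W_q=\Gamma_qZ_1=\cone(C_1\otimes C_{q-1}\to C_q).\]
Note that $W_1=0$.

\subsection{The rigidity theorem}
\begin{theorem}\label{rigidity}
Let $F$ be a field of characteristic different from $\ell$, and let $q\ge2$.
\begin{enumerate}[\rm(i)]
\item $W_q\in\cM^{\le q-2}$.
\item If $q>\vcd_\ell F$, then $W_q=0$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first is known (see \cite{K}) and rests on Tate's argument for the Steinberg relation \cite{T}. We include a proof.

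\begin{lemma}\label{product}
If $F=F^{(\ell)}$, then multiplication $k_1^{\boxtimes q}\to k_q$ is an isomorphism for all $q\ge1$.
\end{lemma}

\begin{proof}
Put $T=k_1^{\boxtimes q}$. The hypothesis passes to finite extensions, so it suffices to consider values at $F$. The group $T(F)$ is generated by the elements $\tr_{E/F}(x_1\otimes\cdots\otimes x_q)$ with $x_i\in E^\times$, and the projection formula holds in each variable.

Let $x\in F\setminus\{0,1\}$. If $x$ is an $\ell$-th power, then $x\otimes(1-x)=0$. Otherwise put $E=F(\theta)$ with $\theta^\ell=x$. Then $1-x$ is the norm of $1-\theta$, so
\[x\otimes(1-x)=\tr_{E/F}\big(\theta^\ell\otimes(1-\theta)\big)=0 .\]
Hence symbols define a homomorphism $s_F:K^M_q(F)/\ell\to T(F)$. Its composite with $T(F)\to k_q(F)$ is the identity.

It remains to prove that $s_F$ is onto. If $[E:F]=\ell$, then
\[K^M_q(E)=K^M_1(E)\cdot K^M_{q-1}(F)\]
by Bass and Tate \cite[I.5]{BT}, since $F$ has no nontrivial extension of degree prime to $\ell$. By the projection formula, $\tr_{E/F}$ maps the image of $s_E$ into the image of $s_F$. Using towers of extensions of degree $\ell$, the same holds for every finite $E/F$. So $s_F$ is onto.
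\end{proof}

The second lemma says that, in high weights, tensoring with motivic cohomology sees only the value of a Mackey functor on the separable closure. It is an elementary relative of the smashing property of hypercompletion in \cite{CM}.

\begin{lemma}\label{smash}
Let $A$ be a Mackey functor with $\colim_EA(E)=0$, the colimit being over the finite extensions of $F$ in a separable closure. If $j\ge\cd_\ell F$, then $A\otimes C_j=0$.
\end{lemma}

\begin{proof}
Choose a resolution $\cdots\to P_1\to P_0\to A$ by direct sums of objects of $\Perm$. The functor $\colim_E$ is exact and sends $P_i$ to its underlying Galois module. So $P_\bullet$ is an \emph{acyclic} complex of $G_F$-modules.

Let $Q_n=[P_n\to\cdots\to P_0]$, placed in degrees $-n,\dots,0$. Realization gives a map
\[(Q_n\otimes C_j)(E)\to R\Gamma(G_E,Q_n\otimes\mu_\ell^{\otimes j}).\]
With an object of $\Perm$ in place of $Q_n$, this map is an equivalence by (M2), because $j\geq\cd_\ell F$. Galois cohomology commutes with direct sums, so it is an equivalence for each $P_i$, and hence for $Q_n$.

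As a complex of Galois modules, $Q_n$ has cohomology only in degree $-n$. Therefore $Q_n\otimes C_j\in\cM^{\le j-n}$. The cone of $Q_n\to A$ lies in $\cM^{\le-n-1}$. It follows that $A\otimes C_j\in\cM^{\le j-n}$ for every $n$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{rigidity}.}
Both assertions can be checked over $F^{(\ell)}$, so we assume $F=F^{(\ell)}$. A primitive $\ell$-th root of unity gives a map $\tau:\Lambda\to C_1$. By (M2), multiplication by $\tau$ fits into triangles
\begin{equation}\label{tau}
C_j\xrightarrow{\ \tau\ }C_{j+1}\to k_{j+1}[-j-1].
\end{equation}

(i) The source and target of \eqref{mult} lie in $\cM^{\le q}$. On $H^q$ the map is $k_1\boxtimes k_{q-1}\to k_q$, which is an isomorphism by Lemma \ref{product} applied to $q$ and $q-1$. On $H^{q-1}$ it is onto, because $\tau:C_{q-1}\to C_q$ factors through it. Hence $W_q\in\cM^{\le q-2}$.

(ii) Put $j=q-1$, so that $j\ge\vcd_\ell F$. Suppose first that $\ell$ is odd, so that $j\ge\cd_\ell F$. Lemma \ref{smash} gives $k_1\otimes C_j=0$, so $\tau\otimes1:C_j\to C_1\otimes C_j$ is an equivalence. Its composite with \eqref{mult} is an equivalence by \eqref{tau}, since $k_{j+1}=0$. Thus $W_q=0$.

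Now let $\ell=2$, where $F$ may be formally real. We proceed in three steps.

\emph{Step 1.} Let $R\in\cM$ be the algebra $E\mapsto R\Gamma(G_E,\Z/2)$. By (M2), $C_i$ is its truncation $R^{\le i}$. Let $P\in\Perm$ correspond to the \'etale algebra $F[x]/(x^2+1)$, and let
\[L=[P\to\Lambda]\in\cM\]
be the augmentation, placed in degrees $0$ and $1$. As a complex of Galois modules, $L$ is quasi-isomorphic to $\Z/2$. This gives a map $L\to R$ for which the induced map $L\otimes R\to R$ is an equivalence.

Since $L\in\cM^{\le1}$, the map $L\to R$ factors through $C_1$. The resulting map $L\to C_1$ is bijective on $H^0$. On $H^1$ it is injective, with image generated by $\rho=\{-1\}$. Its cone is therefore $A[-1]$, where $A(E)=k_1(E)/\langle\rho\rangle$.

Because $j\ge\vcd_2F$, we have $P\otimes R^{>j}=0$. Hence $L\otimes R^{>j}\simeq R^{>j}[-1]$ lies in degrees $>j+1$, whereas $L\otimes C_j$ lies in degrees $\le j+1$. So $L\otimes C_j$ is the truncation of $L\otimes R\simeq R$ in degrees $\le j+1$. In other words, the composite
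\[L\otimes C_j\to C_1\otimes C_j\to C_{j+1}\]
is an equivalence. Consequently $W_q\simeq A\otimes C_j$.

\emph{Step 2.} Lemma \ref{smash}, applied over $F(\sqrt{-1})$, gives $P\otimes A\otimes C_j=0$. Hence
\begin{equation}\label{shift}
A\otimes C_{j+1}\simeq L\otimes A\otimes C_j\simeq (A\otimes C_j)[-1].
\end{equation}

\emph{Step 3.} We show that $A\otimes k_n=0$ for $n=j+1$. The hypotheses pass to finite extensions, so it suffices to evaluate at $F$. If $P_\bullet\to A$ is a resolution by sums of permutation modules, then $(A\otimes k_n)(F)$ is the complex $H^n(G_F,P_\bullet)$.

We recall the following from \cite[\S7]{S}. For a field $E$ of characteristic not $2$, the degree zero part of $H^*(G_E,\Z/2)[\rho^{-1}]$ is the ring $\mathcal O_E$ of continuous $\Z/2$-valued functions on the space of orderings of $E$. For $n>\vcd_2E$, restriction to real closures identifies $H^n(G_E,\Z/2)$ with $\mathcal O_E$.

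Thus $H^n(G_F,P_\bullet)$ is a complex of $\mathcal O_F$-modules. The maximal ideals of $\mathcal O_F$ correspond to the orderings $\xi$ of $F$. If $F_\xi$ is a real closure, the localization of $\mathcal O_E$ at $\xi$ is $H^n(E\otimes_FF_\xi,\Z/2)$. So the localized complex is $H^n(G_{F_\xi},P_\bullet)$, which computes $A\otimes k_n$ over $F_\xi$. But $A$ pulls back to zero over $F_\xi$, because $k_1(F_\xi)=\langle\rho\rangle$ and $k_1(F_\xi(\sqrt{-1}))=0$. All localizations of the complex are therefore acyclic, and so is the complex.

By \eqref{tau} and Step 3, $A\otimes C_j\simeq A\otimes C_{j+1}$. Together with \eqref{shift} this gives $W_q\simeq W_q[-1]$. Since $W_q$ is bounded above, it is zero. \qed

\begin{corollary}\label{three}
If $\vcd_\ell F\le3$, then $F$ is aspherical over $\Z/\ell$. If $\vcd_\ell F\le2$, then moreover $B_k\in\cM^{\le-1}$ for all $k\ge2$.
\end{corollary}

\begin{proof}
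We check Proposition \ref{criterion}(c) for $X=Z_1$. We have $\Gamma_0X=\Lambda$ and $\Gamma_qX=W_q$ for $q\geq1$. By Theorem \ref{rigidity}, $W_2\in\cM^{\le0}$, $W_3\in\cM^{\le1}$, and all other $W_q$ vanish. By \eqref{cells}, $\Gamma_k(Z\otimes X)$ is $\Lambda$ for $k=0$, is $C_1[1]$ for $k=1$, and is zero otherwise. This proves the first assertion.

If $\vcd_\ell F\le2$, then $W_3=0$ as well. For $k\geq2$, Lemma \ref{filtration} then gives $B_k\simeq(W_2\otimes B_{k-2})[1]$, which lies in $\cM^{\le-1}$.
\end{proof}

\subsection{Laurent series}
\begin{proposition}\label{laurent}
If $F$ is perfect and aspherical over $\Z/\ell$, then $F_1=F((t))$ is aspherical over $\Z/\ell$.
\end{proposition}

\begin{proof}
Let $f:F\to F_1$ be the inclusion. We mark objects formed over $F_1$ with a prime. Every finite separable extension of $F_1$ has the form $E_1=E((s))$, where $E$ is the algebraic closure of $F$ in $E_1$. By \eqref{pullback}, $(f^*A)(E_1)=A(E)$. The standard computation of the Galois cohomology of $E((s))$, together with (M2), gives
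\begin{equation}\label{residue}
C'_q(E_1)\simeq C_q(E)\oplus\{s\}\cdot C_{q-1}(E)[-1].
\end{equation}
In particular the cone of $f^*C_1\to C_1'$ is $V[-1]$, where $V$ is a Mackey functor with $V(E_1)=\Lambda\cdot\{s\}$.

For every $A\in\cM$, multiplication by $\{s\}$ is an equivalence
\begin{equation}\label{uniformizer}
A(E)\xrightarrow{\ \simeq\ }(V\otimes f^*A)(E_1).
\end{equation}
Indeed, it suffices to take $A=M(E')$ with $E'/F$ finite. Then the right side is $V(E_1\otimes_FE')$. The factors of $E_1\otimes_FE'$ correspond to those of $E\otimes_FE'$, and $s$ is a uniformizer in each of them.

For $Y\in\cD$, multiplication gives a natural commutative square
\[\begin{CD}
f^*C_1\otimes f^*\Gamma_{-1}Y@>>>C_1'\otimes f^*\Gamma_{-1}Y\\
@VVV@VVV\\
f^*\Gamma_0Y@>>>\Gamma_0'f^*Y .
\end{CD}\]
For $Y=\Lambda(q)$ the map between the horizontal cones is an equivalence, by \eqref{residue} and \eqref{uniformizer}. All four corners commute with colimits and with tensoring by objects of $\Perm$. So the square is cocartesian for every $Y$.

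Apply this to $Y=Z(j)$, and put $X=f^*Z$. We find that $\Gamma'_0X=\Lambda$, that $\Gamma'_1X=V[-1]$, and that $\Gamma'_jX=0$ otherwise. Since $Z$ is built from the objects $B_k(-k)$, formula \eqref{cells} gives $\Gamma'_k(Z'\otimes X)=f^*B_k$. This lies in degrees $\le0$ because $F$ is aspherical. Thus $X$ satisfies Proposition \ref{criterion}(c) over $F_1$.
\end{proof}

\section{Comparison with filtered Galois representations}
\subsection{The exact category and its derived category}
The two propositions of this subsection are essentially contained in \cite{P11}. We give the arguments in the form needed here, without assumptions on roots of unity.

Suppose that $H^n(E,\Lambda(q))=0$ for all $n<0$, all $q$ and all finite separable $E/F$. Then $\MAT$ has discrete mapping spaces. It is an exact category whose short exact sequences are the triangles with all terms in $\MAT$. Totalization of bounded complexes kills acyclic complexes, and so defines an exact tensor functor
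\[\Phi:D^b(\MAT)\to\DMAT .\]
Morphisms $M\to N[n]$ in $D^b(\MAT)$, for $M,N\in\MAT$, are the Yoneda extensions. See the appendices of \cite{P11} for these generalities.

\begin{proposition}\label{derived}
The functor $\Phi$ is an equivalence if and only if $F$ is aspherical over $\Lambda$.
\end{proposition}

\begin{proof}
Every Yoneda extension of positive degree is killed by an inflation. So the condition is necessary.

Conversely, assume that $F$ is aspherical. Since $\MAT$ generates both categories, it suffices to show that $\Ext^n(M,N)\to\Hom(M,N[n])$ is bijective for $M,N\in\MAT$. This is clear for $n\le0$, and we use induction on $n$.

An element of either group is killed by an inflation $N\to N'$. It is therefore the boundary of a class of degree $n-1$ with values in $N''=N'/N$. This proves surjectivity. Now suppose that $x=\partial x''$ maps to zero. Then the image of $x''$ lifts to $\Hom(M,N'[n-1])$. By induction $x''$ lifts to $\Ext^{n-1}(M,N')$, so $x=0$.
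\end{proof}

\begin{proposition}\label{heart}
For any field $F$ and any $m$ prime to $p$, \'etale realization is an equivalence of exact tensor categories $\MAT(F,\Z/m)\simeq\cF(G_F,m)$.
\end{proposition}

\begin{proof}
Write $G=G_F$ and $\cF=\cF(G,m)$. The required vanishing in negative degrees follows from (M1) and (M2). We filter $rN$ by the submodules $r\Fil^jN$.

Let $e\geq0$, and suppose that all twists of $N\in\MAT$ are at least $i+e$. By (M1), (M2) and d\'evissage, the cone of $\RHom(P(i),N)\to\RHom_G(rP(i),rN)$ lies in degrees $>e$. Hence the map
\begin{equation}\label{range}
\Hom(P(i),N[n])\to\Ext_G^n(rP(i),rN)
\end{equation}
is bijective for $n\le e$ and injective for $n=e+1$.

We prove that $\Hom(M,N)\to\Hom_\cF(rM,rN)$ is bijective by induction on the number of twists of $M$. Let $i$ be the lowest twist, and put $M'=\Fil^{i+1}M$ and $M/M'=P(i)$. Neither group changes if we replace $N$ by $\Fil^iN$. After doing so, an equivariant map $rM\to rN$ is filtered if and only if its restriction to $rM'$ is. We obtain an exact sequence
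\[0\to\Hom_G(rP(i),rN)\to\Hom_\cF(rM,rN)\to\Hom_\cF(rM',rN)\to\Ext^1_G(rP(i),rN).\]
It receives a map from the corresponding sequence for motives. The five lemma applies, by \eqref{range} with $e=0$.

Essential surjectivity follows by the same induction, using \eqref{range} with $e=1$ to lift extension classes.

Finally, a triangle in $\MAT$ splits on each graded piece, so it realizes to an exact sequence of $\cF$. Conversely, suppose that $rM_1\to rM_2\to rM_3$ is exact in $\cF$. The cone of $M_1\to M_2$ has the same graded pieces as $M_3$. It therefore lies in $\MAT$, and its realization is the filtered quotient $rM_3$.
\end{proof}

Full faithfulness of $\Phi$ can be tested on the generators. In view of (M1) and (M2), we obtain a purely group-theoretic description of asphericity.

\begin{corollary}\label{group}
$F$ is aspherical over $\Z/m$ if and only if, for all $P,P'\in\Perm$ and all $q$, the map
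\[\Ext^n_{\cF(G_F,m)}(P,P'\otimes\mu_m^{\otimes q})\to\Ext^n_{G_F}(P,P'\otimes\mu_m^{\otimes q})\]
is bijective for $n\le q$ and has zero source for $n>q$.
\end{corollary}

This condition makes sense for any profinite group with a character to $(\Z/m)^\times$. It passes to cofiltered limits of such groups along surjections, since any finite diagram of finite representations is inflated from some stage of the limit.

\subsection{Proofs of the main theorems}
\noindent{\bf Proof of Theorem \ref{main1}.}
By Propositions \ref{derived} and \ref{heart} and Corollary \ref{sylow}, it suffices to show that $F^{(\ell)}$ is aspherical over $\Z/\ell$ for each prime $\ell\mid m$.

Let $H$ be a Sylow pro-$\ell$ subgroup of $G_{F_0}$. Since $F$ is henselian and $\ell$ is invertible in $F_0$, ramification theory gives
\[G_{F^{(\ell)}}\cong\Z_\ell(1)^I\rtimes H .\]
Here $I$ is a basis of the value group modulo $\ell$, and the cyclotomic character factors through $H$; see \cite{E}. This group is the limit of its quotients $\Z_\ell(1)^J\rtimes H$ with $J\subset I$ finite.

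Let $L_0$ be the perfect closure of $F_0$, and let $L_{i+1}$ be the perfect closure of $L_i((t))$. The field $L_0$ is aspherical by Corollary \ref{three}. Every $L_i$ is then aspherical by Proposition \ref{laurent}, since Corollary \ref{sylow}(i) shows that passing to the perfect closure does not affect asphericity. So $L_i^{(\ell)}$ is aspherical, and its Galois group is $\Z_\ell(1)^i\rtimes H$.

Thus all the groups $\Z_\ell(1)^J\rtimes H$ satisfy the condition of Corollary \ref{group}. So does their limit, and $F^{(\ell)}$ is aspherical. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main2}.}
For a number field $E$ and $q>0$, Borel's computations give $H^n(E,\Q(q))=0$ unless $n=1$; see \cite[Section 1]{DG}. By (M2), the groups $H^n(E,\Z(q))$ with $n<0$ are torsion-free. They therefore vanish, so $\MAT(F,\Z)$ is an exact category and Proposition \ref{derived} applies.

It remains to show that $B_k\in\cM^{\le0}$ with integral coefficients. This is clear for $k\le1$. Let $k\ge2$. For every prime $\ell$ we have $\vcd_\ell F=2$, so Corollary \ref{three} shows that $B_k\otimes^L\Z/\ell$ lies in degrees $\le-1$. Hence $H^n(B_k)$ is uniquely divisible for $n\ge1$, and it equals $H^n(B_k\otimes\Q)$.

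With rational coefficients there are no nonzero morphisms of degree $\ge2$ between objects of $\MAT$. A morphism of degree $1$ is killed by the inflation that it classifies. So $F$ is aspherical over $\Q$, and Proposition \ref{criterion} gives $H^n(B_k\otimes\Q)=0$ for $n\ge1$. \qed

\subsection{Beyond Artin--Tate motives}
\begin{example}\label{example}
Let $Y$ be an elliptic curve over $\C$, and put $F=\C(t)$ and $F'=\C(Y)$. The group $G_F$ is free profinite of infinite rank \cite{D}. The group $G_{F'}$ is an open subgroup of it, so $G_F\cong G_{F'}$. Both cyclotomic characters are trivial.

For any extension $E$ of $\C$ we have
\[K_0(Y_E;\Z/\ell)=(\Z/\ell)^2\oplus Y(E)/\ell .\]
The group $Y(F)=Y(\C)$ is divisible, whereas $Y(F')=Y(\C)\oplus\operatorname{End}(Y)$. Hence $K_0(Y_F;\Z/\ell)$ has dimension $2$ and $K_0(Y_{F'};\Z/\ell)$ has dimension at least $3$.

So no construction that uses only $\C$, $Y$ and the profinite group $G_E$ can compute $K(Y_E)/\ell$ for all $E$. The first main theorem of \cite{CJ}, applied to $Y$ with the trivial action and combined with the identification made there for free actions, would provide such a construction. Those statements therefore need a restriction on the auxiliary scheme. The example says nothing about the case in which that scheme is a point.
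\end{example}

\end{document}
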